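# A one-page proof of the online k-means theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liberty, Sriharsha and Sviridenko showed that Meyerson's sampling rule, run with a doubling price, clusters a stream online with Õ(k) centers and cost Õ(W\*), where W\* is the optimal k-means cost. We prove all four of their theorems together, for their unmodified algorithms and with explicit constants. The main observation is that, on every run, the final price is bounded by a sum whose expectation can be estimated in one line. The proof needs no rings, waiting-time lemma or tail bounds. It also shows that the true competitive ratio of their fully online algorithm is Θ(log n / log log n).

## 1. The theorem

A sequence $v_1,\dots,v_n$ of points in Euclidean space is fixed in advance and revealed one point at a time. Its optimal $k$-means cost is $W^*$. The algorithm keeps a growing set $C$ of centers. When $v_t$ arrives, the algorithm may *open* it, that is, add it to $C$. It then irrevocably assigns $v_t$ to the nearest center, at a cost equal to the squared distance.

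Let $W$ be the total assignment cost. It is an upper bound on the $k$-means cost of the resulting clusters. Logarithms are in base 2, and
$$L(t)=1+\log t .$$

Both algorithms of [LSS] keep a *price* $f$, initially $f_0$, and a counter $q$, initially 0. They process $v_t$ as follows.

> 1. Let $D_t$ be the distance from $v_t$ to $C$, with $D_t=\infty$ if $C$ is empty.
> 2. With probability $\min(1,D_t^2/f)$, open $v_t$ and increase $q$ by one.
> 3. If $q\ge Q_t$, end the current *phase*: double $f$ and reset $q$ to 0.
> 4. Assign $v_t$ to its nearest center.

**Algorithm 1 (semi-online)** is given $n\ge2$ and a number $0<w^*\le W^*$. It starts with $C=\emptyset$ and uses
$$f_0=\frac{w^*}{k\log n},\qquad Q_t=3kL(n).$$

**Algorithm 2 (fully online)** is given only $k$. It opens the first $k+1$ distinct points and lets $w^*$ be half their smallest squared pairwise distance. Two of these points share an optimal center, so $0<w^*\le W^*$. On the remaining points it uses
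$$f_0=\frac{w^*}{k},\qquad Q_t=3kL(t).$$

Repeated points during this initialization cost nothing and are not counted by the algorithm. We delete them, which can only decrease $n$ and $W^*$. We also ignore streams with at most $k$ distinct points, for which $W=0$ and $|C|\le k$.

**Theorem 1** (Theorems 1–4 of [LSS], with explicit constants). *Both algorithms satisfy*
$$\mathbb E|C|\le k+1+4k\,L(n)\log\frac{58\,W^*}{w^*}.$$
*Algorithm 1 has $\mathbb EW\le56\,W^*$, and Algorithm 2 has $\mathbb EW\le56\,L(n)\,W^*$.*

Let $\gamma$ be the ratio of the largest to the smallest nonzero distance in the stream. For Algorithm 2 we have $W^*/w^*\le2n\gamma^2$. Hence $\mathbb E|C|=O(k\log n\log(\gamma n))$, which is the second form of the bound in [LSS].

## 2. Previous work and what is new

**Fixed price.** The sampling rule is due to Meyerson [M], who analyzed it for online facility location by cutting each optimal cluster into rings. Fotakis [F] showed that the competitive ratio of that problem is $\Theta(\log n/\log\log n)$. Lang [La] gives a compact version of the ring and waiting-time argument. Cohen, Gribelyuk, Manurangsi and Stemmer [CGMS] recently compared two fixed-price runs of the rule, using a halving argument in place of rings.

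**Changing price.** Increasing the price in phases comes from streaming clustering [COP, BMORST], where centers may later be merged. Theorem 1, up to its constants, is due to [LSS]. Theirs is the only earlier proof I know for these two algorithms. Bhaskara and Ruwanpathirana [BR] improved the logarithmic ratio to a constant with a modified sampling procedure. Their theorem concerns a different algorithm, and I make no line-by-line comparison with its proof. Corollary 3 below obtains a constant ratio from the present argument.

**Borrowed ideas.** Two ingredients of the proof are known for a fixed price, and both are proved again below.

- The expected opening payment dominates the assignment cost. This is implicit in [M] and explicit in [CGMS].
- The near/far split with threshold 3, and the halving it forces, appear in [CGMS]. There the resulting count is logarithmic in an aspect ratio.

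**New ideas.** A fixed-price analysis leaves the main difficulty of Theorem 1 untouched: the price is random and depends on the same coins as the centers. Two devices remove this difficulty.

- We weight each near center by the price at which it was opened. The total weight bounds the final price *on every run* (Step 3). One expectation then controls both the cost and the number of centers.
- We round the optimal distance of $v_t$ up to $\sqrt{W^*}/t$. The halving count then holds for all prefixes simultaneously, so not knowing $n$ requires no separate argument.

| Task | Proof in [LSS] | Proof here |
|---|---|---|
| Geometry | Split clusters into rings, and rings by phase | One triangle inequality |
| Assignment cost | Waiting-time lemma, with two stages per ring | A one-step identity |
| Final price | Threshold phase, Markov's inequality in each later phase, geometric series | A deterministic inequality |
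| Number of centers | Another threshold phase, with a sum over rings and phases | Jensen's inequality |
| Unknown $n$ | A second analysis | The same proof |

The proof also avoids two steps of the arXiv version of [LSS] that need further justification. Its waiting-time lemma assumes independent trials and a fixed price, but is applied with the random final price. It also bounds the number of rings met by a prefix using the logarithm of that prefix's length, although the rings are defined from the whole input.

The tight ratio in Theorem 2 is, to my knowledge, also new.

## 3. Proof of Theorem 1

Put $\lambda=L(n)$ for Algorithm 1 and $\lambda=1$ for Algorithm 2. In both cases,
$$Q_t-kL(t)\ge2k\lambda\qquad\text{and}\qquad w^*\le k\lambda f_0\le2w^*. \tag{1}$$

Fix an optimal solution, let $c_t^*$ be the optimal center serving $v_t$, and define
$$r_t=\max\left\{\|v_t-c_t^*\|,\ \frac{\sqrt{W^*}}{t}\right\}.$$
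These numbers are not random. Since $\sum_t t^{-2}\le2$, they satisfy
$$\frac{\sqrt{W^*}}t\le r_t\le\sqrt{W^*},\qquad \sum_t r_t^2\le3W^*. \tag{2}$$

Call $v_t$ *near* if $D_t\le3r_t$, and *far* otherwise. Let $f_t$ be the price when $v_t$ arrives. We say that $v_t$ *pays* $f_t$ if it is opened, and pays 0 otherwise. The initial $k+1$ centers of Algorithm 2 are neither near nor far, and pay nothing. Let
$$N=\text{the total payment of the near points},\qquad F=\text{the final price}.$$

**Step 1. On every run and for every $t$, at most $kL(t)$ far points are opened by time $t$.**

Suppose $v_s$ and $v_u$, with $s<u$, are opened far points in the same optimal cluster. Then
$$3r_u<D_u\le\|v_u-v_s\|\le r_u+r_s,$$
so $r_u<r_s/2$. By (2), the numbers $r_1,\dots,r_t$ are within a factor $t$ of one another. Each of the $k$ clusters therefore contains at most $1+\log t$ such points.

**Step 2. $\mathbb EN\le27\,W^*$.**

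The coins tossed before time $t$ determine $D_t$, $f_t$, and whether $v_t$ is near. Given those coins, the expected payment of $v_t$ is
$$f_t\cdot\min(1,D_t^2/f_t)=\min(f_t,D_t^2). \tag{3}$$
For a near point this is at most $9r_t^2$. Now sum over $t$ and use (2).

**Step 3. On every run, $k\lambda F\le k\lambda f_0+N$.**

This is clear if the price never doubles. Otherwise, consider the last completed phase, and say it ended at time $t$. It opened at least $Q_t$ points, each paying $F/2$. By Step 1 and (1), at least $2k\lambda$ of them were near. Hence $N\ge k\lambda F$.

Taking expectations in Step 3, and using (1) and Step 2, gives
$$k\lambda\,\mathbb EF\le2w^*+27\,W^*\le29\,W^*. \tag{4}$$

**The cost.** A point with $D_t^2\ge f_t$ is always opened and costs nothing. So the assignment cost of $v_t$ never exceeds the quantity (3), and $\mathbb EW$ is at most the expected total payment. The near points pay $N$. By Step 1, the far points pay at most $kL(n)F$. Thus
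$$\mathbb EW\le27\,W^*+29\,\frac{L(n)}{\lambda}\,W^*\le56\,\frac{L(n)}{\lambda}\,W^*.$$

**The number of centers.** There are $\log(2F/f_0)$ phases, counting the last, possibly empty one. Each opens at most $\lceil3kL(n)\rceil\le4kL(n)$ points. By Jensen's inequality, (4) and (1),
$$\mathbb E\log\frac{2F}{f_0}\le\log\frac{2k\lambda\,\mathbb EF}{k\lambda f_0}\le\log\frac{58\,W^*}{w^*}.$$
Adding the at most $k+1$ initial centers completes the proof. ∎

The only geometric fact used is the triangle inequality. The theorem therefore holds for squared distances in any metric space.

## 4. Two further consequences

Nothing in this section is needed for Theorem 1.

### 4.1 The exact ratio of Algorithm 2

The next proof adapts two devices from facility location [F]: changing the base of the geometric scale, and presenting a geometrically converging input.

**Theorem 2.** *Algorithm 2 satisfies*
$$\mathbb EW=O\!\left(\frac{\log n}{\log\log n}\right)W^*.$$
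*This bound on the assignment cost is attained, up to a constant factor, for infinitely many $n$, already with $k=1$ on the real line.*

*Proof of the upper bound.* Let $b\ge2$, and call $v_t$ *very far* if $D_t>(1+b)r_t$. By (2), the other points have total assignment cost at most $3(1+b)^2W^*$.

For very far points, the inequality in Step 1 becomes $r_u<r_s/b$. So at most $k(1+\log_b n)$ of them are opened, and each pays at most $F$. Whether $v_t$ is very far is determined before its coin is tossed. By (3), the expected assignment cost of the very far points is thus at most their expected payment. Using (4) with $\lambda=1$,
$$\mathbb EW\le\bigl(3(1+b)^2+29(1+\log_b n)\bigr)W^*.$$
Take $b=2L(n)^{1/4}$.

*Proof of the lower bound.* Fix an integer $m\ge2$, and put $x_j=m^{-j}/2$ and $M_j=8m^{2j-2}$. The stream starts with $3/2$ and $x_0=1/2$, so $f_0=1/2$. Then, for $j=1,\dots,m$, it presents a block of $M_j$ copies of $x_j$. A single center at 0 shows that
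$$W^*\le\frac52+\sum_{j=1}^mM_jx_j^2=\frac52+\frac2m\le\frac72.$$

Condition on the history before block $j$, and let $d$ be the squared distance from $x_j$ to $C$ at that moment. All centers are at least $x_{j-1}$, and $x_0$ is a center. Hence
$$\frac1{2M_j}=\left(\frac{x_{j-1}}2\right)^2\le d\le\frac14.$$
Until a copy of $x_j$ is opened, each copy is opened with probability at most $2d$ and otherwise costs $d$. The expected cost of the block is therefore at least
$$d\sum_{i=1}^{M_j}(1-2d)^i=\frac{1-2d}{2}\left(1-(1-2d)^{M_j}\right)\ge\frac{1-e^{-1}}4>\frac17.$$
Thus $\mathbb EW\ge m/7\ge mW^*/25$. Since $\log n=\Theta(m\log m)$, we have $m=\Theta(\log n/\log\log n)$. ∎

### 4.2 A constant ratio with no prior knowledge

By Theorem 2, a constant ratio requires changing the algorithm, as was done in [BR]. The standard restarting trick is enough.

**Corollary 3.** *There is an online algorithm, given only $k$, with $\mathbb EW\le112\,W^*$ and $\mathbb E|C|=O(k\log n\log(\gamma n))$.*

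*Proof.* For Algorithm 1, Section 3 remains valid word for word if $n$ is only an upper bound on the stream length, $w^*$ is any positive number, and $W^*$ is replaced throughout by any $U\ge\max(W^*,w^*)$.

Initialize as in Algorithm 2 to obtain $w^*$. Cut the rest of the stream into blocks of lengths $n_i=2^{2^i}$ for $i=1,\dots,I$, where the last block may be incomplete. Then $2^I\le2\log n$. On block $i$, run a fresh copy of Algorithm 1 with parameters $n_i$ and $w_i=2^{-i}w^*$.

Let $W_i$ be the cost of block $i$ in the optimal solution for the whole stream, and apply the bounds with $U_i=W_i+w_i$. The total expected cost is at most
$$56\sum_iU_i\le56\,(W^*+w^*)\le112\,W^*.$$
Also $U_i/w_i\le2^{i+1}W^*/w^*\le8n\gamma^2\log n$. So block $i$ opens $O(k\,2^i\log(\gamma n))$ centers in expectation. Summing over $i\le I$ and adding the $k+1$ initial centers proves the claim. ∎
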